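\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Par}{{\rm Par}}
\newcommand{\Ann}{{\rm Ann}}
\newcommand{\End}{{\rm End}}
\newcommand{\sh}{{\rm sh}}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\zed}{{\mathbb Z}}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\ndom}{\ntrianglerighteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\centerline{\bf Annihilators of Young permutation modules}
\centerline{\bf and Greene's Theorem: a short proof}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\bigskip\bigskip

\centerline{\bf Abstract}

\medskip

Donkin has found generators for the annihilators of a large class of permutation
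modules for symmetric groups and, under a further hypothesis, bases of
permutations for the corresponding factor rings. We prove both results, over any
commutative ring, using only linear algebra, the Robinson-Schensted
correspondence and Greene's Theorem. The further hypothesis is not needed, which
answers a question of Donkin.

\section{Introduction}

When a symmetric group acts on a tensor space, the image of its group algebra
often has a basis of permutations selected by the lengths of their monotone
subsequences. Results of this kind are due to Raghavan, Samuel and Subrahmanyam,
\cite{RSS}, and to Doty, \cite{Doty}. Donkin, \cite{Donkin}, placed them in the
following common setting.

Let $R$ be a commutative ring and $\Sym(n)$ the symmetric group on
$[1,n]=\{1,\ldots,n\}$. A partition $\lambda$ of $n$ has a transpose $\lambda^*$
and a Young subgroup $\Sym(\lambda)$, whose cosets afford the permutation module
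$M(\lambda)$ over $R$. Let $\Gamma$ be a set of partitions of $n$ which is
\emph{co-saturated}, i.e., closed upwards in the dominance order, and let
$M=\bigoplus_{\lambda\in\Gamma}M(\lambda)$. There are two assertions.

\begin{itemize}
\item[(A)] The annihilator of $M$ is generated, as an ideal of $R\Sym(n)$, by
the elements $\sum_{\sigma\in\Sym(\mu^*)}\sgn(\sigma)\sigma$, with
$\mu\notin\Gamma$.
\item[(B)] The permutations whose Robinson-Schensted shape lies in $\Gamma$ give
a basis of $R\Sym(n)$ modulo this annihilator.
\end{itemize}

Assertion (A), together with an easy extension to other Young permutation
modules, is \cite[Theorem 3.5]{Donkin}. The proof there passes through Schur
algebras, tilting modules and bideterminants, and uses a base change theorem from
\cite{DonkinPerm}. Assertion (B) is obtained in
\cite[Proposition 2.8, Corollaries 2.10 and 2.12]{Donkin} for sets $\Gamma$ with
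a unique minimal element, by means of Greene's Theorem, Young's Rule and a
reduction to Artinian rings. Whether that restriction can be dropped is asked in
\cite[Remark 2.14]{Donkin}.

We prove (A) and (B) for every co-saturated $\Gamma$. The column antisymmetriser
of a tableau of shape $\mu$ has rank one on $M(\mu)$, and is zero on $M(\lambda)$
unless $\mu$ dominates $\lambda$. This shows at once that a certain family of
$n!$ elements is independent in every characteristic. The family is therefore a
basis over every ring, and (A) follows. For (B) we find the leading terms of the
annihilator. Greene's Theorem does this when $\Gamma$ has a unique minimal
element, and counting does the rest.

Most of the ingredients are old. The facts about antisymmetrisers and
polytabloids can be found in James, \cite[Sections 4 and 8]{James}, and
Lemma~\ref{sort} is essentially \cite[Lemma 2.1]{Donkin}; we include the proofs.
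Our $n!$ elements form, up to signs and labelling, one of the two bases of
Murphy, \cite{Murphy}. Murphy's bases were applied to annihilators by
H\"arterich, \cite{Har}, and by Doty and Nyman, \cite{DN}, and Grinberg gives an
elementary account of them in \cite[Section 6.8]{Grinberg}. This is the work
closest to our proof of (A). It rests on a triangular pairing between the two
bases, from which (A) can also be derived. The rank one formula lets us do
without the second basis, the pairing and the order on pairs of tableaux, and we
need no straightening law. The idea of finding leading terms by a
Robinson-Schensted count is due to Sturmfels, \cite{Sturmfels}. Bruns and Conca,
\cite{BC}, combine it with Greene's Theorem and with intersections of
determinantal ideals, and our proof of (B) adapts their method to the group
algebra. One could also extract (B) from (A) and Kazhdan-Lusztig theory, using
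Geck's comparison of the Murphy and Kazhdan-Lusztig bases, \cite{Geck}.

The whole proof is in Section 2, and the full statement is Theorem~\ref{main}.
Section 3 records some immediate consequences.

\section{Annihilators and bases}

Throughout, $n\geq 1$ and $R$ is a commutative ring. The set $\Par(n)$ of
partitions of $n$ is ordered by dominance: $\mu\dom\lambda$ means that
$\mu_1+\cdots+\mu_k\geq\lambda_1+\cdots+\lambda_k$ for all $k$. Transposition
reverses this order, \cite[Chapter I, (1.11)]{Mac}. The complement of a subset
$\Gamma$ of $\Par(n)$ is denoted $\Gamma^c$.

A \emph{word} is a map $x$ from $[1,n]$ to the positive integers, written
$x(1)\ldots x(n)$. Words, and in particular permutations, are ordered
lexicographically. A word has \emph{content} $\lambda$ if each letter $i$ occurs
$\lambda_i$ times. We realise $M(\lambda)$ as the free $R$-module on the words of
content $\lambda$, with action $\sigma\cdot x=x\circ\sigma^{-1}$, and give it the
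bilinear form $\langle\ ,\ \rangle$ for which the words are orthonormal. We put
$M(\Gamma)=\bigoplus_{\lambda\in\Gamma}M(\lambda)$.

A \emph{tableau} $t$ of shape $\mu\in\Par(n)$ is a filling of the diagram of
$\mu$ with $1,\ldots,n$, each used once. It is \emph{standard} if its entries
increase along rows and down columns. We view the columns of $t$ as subsets of
$[1,n]$, and let $C_t$ be the group of permutations preserving each of them.

\begin{lemma}\label{sort}
Suppose that the restriction of a word $x$ to each column of $t$ is strictly
increasing (resp.\ strictly decreasing). Then $x\circ\sigma>x$ (resp.\
$x\circ\sigma<x$) whenever $1\neq\sigma\in C_t$.
\end{lemma}

\begin{proof}
Let $i$ be the least point moved by $\sigma$. The two words agree before position
$i$, where they have the letters $x(\sigma(i))$ and $x(i)$. Moreover
$\sigma(i)>i$, and $\sigma(i)$ lies in the same column as $i$.
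\end{proof}

Let $r_t$ be the word whose $i$th letter is the number of the row of $t$
containing $i$. It has content $\mu$. The column antisymmetriser and the
polytabloid of $t$ are
$$\kappa_t=\sum_{\sigma\in C_t}\sgn(\sigma)\sigma\in R\Sym(n),
\qquad e_t=\kappa_t\cdot r_t\in M(\mu).$$
If $s$ also has shape $\mu$ then $s=\pi t$ for a unique $\pi\in\Sym(n)$, acting
on entries, and we put
$$b_{st}=\pi\kappa_t.$$
Since $\kappa_s=\pi\kappa_t\pi^{-1}$ and $r_s=\pi\cdot r_t$, we have
$e_s=\pi\cdot e_t$.

\begin{lemma}\label{rankone}
Let $s,t$ be tableaux of shape $\mu$ and let $\lambda\in\Par(n)$.

(i) If $\mu\ndom\lambda$ then $b_{st}$ annihilates $M(\lambda)$.

(ii) For $m\in M(\mu)$ we have $b_{st}\cdot m=\langle e_t,m\rangle e_s$.
\end{lemma}

\begin{proof}
It is enough to treat $b_{tt}=\kappa_t$. Let $x$ be a word of content $\lambda$.
If $x(i)=x(j)$ for distinct $i,j$ in one column of $t$ then $\kappa_t\cdot x=0$,
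because $\kappa_t$ has $1-(i\;j)$ as a right factor. Such a word does not occur
in $e_t$, so it satisfies (ii) when $\lambda=\mu$.

Otherwise $x$ is injective on each column. A column of length $c$ then contains
at most $\min(k,c)$ points $i$ with $x(i)\leq k$. Summing over the columns gives
$\lambda_1+\cdots+\lambda_k\leq\mu_1+\cdots+\mu_k$ for all $k$, which proves (i).
If $\lambda=\mu$ then all these bounds are attained, so $x$ maps each column of
length $c$ onto $[1,c]$, just as $r_t$ does. Hence $x=\sigma\cdot r_t$ for
exactly one $\sigma\in C_t$, and
$\kappa_t\cdot x=\sgn(\sigma)e_t=\langle e_t,x\rangle e_t$.
\end{proof}

For $\Gamma\subseteq\Par(n)$ let $B(\Gamma)$ be the family of elements $b_{st}$,
where $s,t$ are standard tableaux with a common shape belonging to $\Gamma$.

\begin{lemma}\label{indep}
For any $\Gamma\subseteq\Par(n)$, no non-trivial $R$-linear combination of
$B(\Gamma)$ annihilates $M(\Gamma)$.
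\end{lemma}

\begin{proof}
A standard tableau $t$ is determined by $r_t$, and $r_t$ is strictly increasing
on each column of $t$. By Lemma~\ref{sort}, $e_t$ is $r_t$ plus a combination of
larger words. So the $e_t$, for $t$ standard of a given shape, are linearly
independent over $R$.

Let $a=\sum c_{st}b_{st}$ be a non-trivial combination of $B(\Gamma)$, and choose
$\lambda$ maximal among the shapes for which some $c_{st}$ is non-zero.
Lemma~\ref{rankone} gives
$$a\cdot m=\sum_s\Big\langle\sum_t c_{st}e_t,\,m\Big\rangle e_s
\qquad\hbox{for } m\in M(\lambda),$$
where $s,t$ run over the standard tableaux of shape $\lambda$. For some $s$ the
element $\sum_t c_{st}e_t$ is non-zero. Taking for $m$ a word that occurs in it,
we get $a\cdot m\neq0$.
\end{proof}

The Robinson-Schensted correspondence, \cite{Schensted}, is a bijection from
$\Sym(n)$ to the set of pairs of standard tableaux with a common shape in
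$\Par(n)$. Let $\sh(w)$ be the shape attached to $w$, obtained by row insertion
of $w(1)\ldots w(n)$, and let $G(\Gamma)=\{w\in\Sym(n)\mid\sh(w)\in\Gamma\}$.
Then
$$|B(\Gamma)|=|G(\Gamma)|,\qquad\hbox{and in particular}\qquad
|B(\Par(n))|=n!.$$

\begin{remark}\label{det}
If $n!$ elements of $\zed\Sym(n)$ are linearly independent over every field, then
they form a basis of $R\Sym(n)$ for every $R$. For the determinant of their
matrix of coefficients is divisible by no prime, and so is $\pm1$.
\end{remark}

Let $J_R(\Gamma)$ be the two-sided ideal of $R\Sym(n)$ generated by the elements
$\sum_{\sigma\in\Sym(\mu^*)}\sgn(\sigma)\sigma$, for $\mu\in\Gamma^c$. The group
$C_t$ is conjugate to $\Sym(\mu^*)$ when $t$ has shape $\mu$, so $J_R(\Gamma)$ is
also generated by the $\kappa_t$ with $t$ of shape in $\Gamma^c$.

\begin{proposition}\label{ann}
If $\Gamma$ is co-saturated then $\Ann(M(\Gamma))=J_R(\Gamma)$, and this ideal
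has $R$-basis $B(\Gamma^c)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{indep} and Remark~\ref{det}, $B(\Par(n))$ is a basis of $R\Sym(n)$,
so that $R\Sym(n)=RB(\Gamma)\oplus RB(\Gamma^c)$. No element of $\Gamma^c$
dominates an element of $\Gamma$, so Lemma~\ref{rankone}(i) gives
$$RB(\Gamma^c)\subseteq J_R(\Gamma)\subseteq\Ann(M(\Gamma)).$$
By Lemma~\ref{indep} the annihilator meets $RB(\Gamma)$ in zero. Hence both
inclusions are equalities.
\end{proof}

This proves (A). For (B) we use \cite[Theorem 3.1]{Greene}, in its form for
decreasing subsequences.

\begin{theorem}[Greene]\label{greene}
Let $w\in\Sym(n)$ have shape $\nu$ and let $k\geq1$. The largest size of a union
of $k$ disjoint, possibly empty, subsets of $[1,n]$, on each of which $w$ is
decreasing, is $\nu^*_1+\cdots+\nu^*_k$.
\end{theorem}

\begin{proposition}\label{basis}
If $\Gamma$ is co-saturated then $R\Sym(n)=RG(\Gamma)\oplus J_R(\Gamma)$.
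\end{proposition}

\begin{proof}
By Proposition~\ref{ann}, the claim is that the $n!$ elements of $G(\Gamma)$ and
$B(\Gamma^c)$ together form a basis. By Remark~\ref{det} it suffices to show that
$RG(\Gamma)\cap J_R(\Gamma)=0$ when $R$ is a field, as we now assume.

The \emph{leading term} of a non-zero element of $R\Sym(n)$ is the largest
permutation occurring in it. Let $L(\Gamma)$ be the set of leading terms of
non-zero elements of $J_R(\Gamma)$. It is enough to prove that
$$L(\Gamma)=G(\Gamma^c).$$
Gaussian elimination and Proposition~\ref{ann} give
$|L(\Gamma)|=\dim J_R(\Gamma)=|G(\Gamma^c)|$, so either inclusion will do.

Suppose first that $\Gamma$ is $\Gamma_\lambda=\{\mu\mid\mu\dom\lambda\}$, and
let $w\in G(\Gamma_\lambda^c)$ have shape $\nu$. As $\nu\ndom\lambda$, there is a
$k$ with $\nu^*_1+\cdots+\nu^*_k>\lambda^*_1+\cdots+\lambda^*_k$. Take $k$ sets
attaining the maximum in Theorem~\ref{greene}, discard any empty ones, and make
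each remaining point of $[1,n]$ a singleton. Arranged by size, these sets are the
columns of a tableau $t$, of shape $\mu$ say. Its $k$ longest columns have more
than $\lambda^*_1+\cdots+\lambda^*_k$ entries in all, so $\mu\ndom\lambda$ and
$w\kappa_t\in J_R(\Gamma_\lambda)$. Since $w$ is decreasing on each column,
$w\kappa_t$ has leading term $w$, by Lemma~\ref{sort}. Thus
$G(\Gamma_\lambda^c)\subseteq L(\Gamma_\lambda)$, and these sets are equal.

Now let $\Gamma$ be any co-saturated set. For $\lambda\in\Gamma$ we have
$\Gamma_\lambda\subseteq\Gamma$, hence
$J_R(\Gamma)\subseteq J_R(\Gamma_\lambda)$, and hence
$L(\Gamma)\subseteq L(\Gamma_\lambda)=G(\Gamma_\lambda^c)$. So $L(\Gamma)$
contains no permutation of shape $\lambda$. This holds for every
$\lambda\in\Gamma$, i.e., $L(\Gamma)\subseteq G(\Gamma^c)$.
\end{proof}

It remains to put the result in the generality of \cite{Donkin}. A \emph{Young
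permutation module of type $\Gamma$} is a finite direct sum of modules
$M(\lambda)$ in which precisely the $\lambda\in\Gamma$ occur. A \emph{coarsening}
of $\lambda$ is a partition obtained by dividing the parts of $\lambda$ into
groups and adding up each group. Let $\hat\Gamma\supseteq\Gamma$ be the set of
coarsenings of elements of $\Gamma$.

\begin{theorem}\label{main}
Let $R$ be any commutative ring and $M$ a Young permutation module for $R\Sym(n)$
of type $\Gamma$, where $\hat\Gamma$ is co-saturated. Then:

(i) $\Ann(M)=J_R(\hat\Gamma)$;

(ii) the cosets $w+\Ann(M)$, for $w\in G(\hat\Gamma)$, form an $R$-basis of
$R\Sym(n)/\Ann(M)$.
\end{theorem}

\begin{proof}
If $\mu$ is a coarsening of $\lambda$ then identifying the letters in each group
gives a surjective module homomorphism $M(\lambda)\to M(\mu)$. So whatever
annihilates $M(\lambda)$ annihilates $M(\mu)$, and
$\Ann(M)=\Ann(M(\hat\Gamma))$. Now apply Propositions~\ref{ann} and~\ref{basis}
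to $\hat\Gamma$.
\end{proof}

\begin{example}
By Schensted's theorem, \cite{Schensted}, the longest increasing and decreasing
subsequences of $w$ have lengths $\sh(w)_1$ and $\sh(w)^*_1$ respectively.

(i) Under place permutations, $(R^d)^{\otimes n}$ has as its type the
co-saturated set of partitions with at most $d$ parts. So the image of $R\Sym(n)$
has a basis given by the permutations with no decreasing subsequence of length
$d+1$, as in \cite[Theorem 1]{RSS}.

(ii) Let $1\leq r<n$. Under the diagonal action of the permutation matrices,
$(R^n)^{\otimes r}$ has type $\Gamma=\{(n-b,1^b)\mid1\leq b\leq r\}$, and
$\hat\Gamma=\{\lambda\mid\lambda_1\geq n-r\}$. Here the basis is given by the
permutations having an increasing subsequence of length $n-r$, as in
\cite[Theorem 1]{Doty}.
\end{example}

\begin{example}
The last paragraph of the proof of Proposition~\ref{basis} finds leading terms
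that no single antisymmetriser supplies. Take $n=6$ and
$\Gamma^c=\{(1^6),(2,1^4),(2,2,1,1)\}$, so that $\Gamma$ has the two minimal
elements $(3,1^3)$ and $(2,2,2)$. The permutation $w=365214$, which is the
reverse of the one in \cite[Example 2.3]{Donkin}, has shape $(2,2,1,1)$. Its only
decreasing subsequence of length at least $4$ is $6521$, and the remaining
letters $3,4$ increase. So $w$ is not the leading term of $w\kappa_t$ for any $t$
with shape in $\Gamma^c$. The count shows that nevertheless $w\in L(\Gamma)$.
\end{example}

\section{Complements: Symmetrisers, Base Change, Presentations}

\noindent{\bf Symmetrisers}

\medskip

Several results of \cite{Donkin} concern the ideal $I_R(\Delta)$ generated by the
sums $\sum_{\sigma\in\Sym(\lambda)}\sigma$, for $\lambda$ in a co-saturated set
$\Delta$. The set $\Gamma=\{\mu\mid\mu^*\notin\Delta\}$ is then co-saturated too,
and $J_R(\Gamma)=I_R(\Delta)^\dagger$, where $\dagger$ is the involutory
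automorphism $\sigma\mapsto\sgn(\sigma)\sigma$ of $R\Sym(n)$. The second
decomposition below gives the identity asked for in \cite[Remark 2.14]{Donkin}.

\begin{corollary}
With $\Delta$ and $\Gamma$ as above,
$$R\Sym(n)=RG(\Gamma)\oplus I_R(\Delta)=RG(\Delta^c)\oplus I_R(\Delta).$$
\end{corollary}

\begin{proof}
For the first equality apply $\dagger$, which preserves $RG(\Gamma)$, to
Proposition~\ref{basis}. For the second, multiply on the right by the permutation
$n\ldots21$. This preserves the ideal and reverses each word. Reversal transposes
the shape, \cite[Lemma 7]{Schensted}, and so takes $G(\Gamma)$ onto
$G(\Delta^c)$.
\end{proof}

\noindent{\bf Base Change}

\medskip

The bases $B(\Gamma^c)$ of $J_R(\Gamma)$ and $B(\Gamma^c)^\dagger$ of
$I_R(\Delta)$ are defined over $\zed$. So both ideals are free of rank
$\sum_{\lambda\in\Delta}f_\lambda^2$, where $f_\lambda=f_{\lambda^*}$ counts the
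standard tableaux of shape $\lambda$, and the natural maps
$$R\otimes_\zed J_\zed(\Gamma)\to J_R(\Gamma),\qquad
R\otimes_\zed I_\zed(\Delta)\to I_R(\Delta)$$
are isomorphisms. In particular the annihilator in Theorem~\ref{main} commutes
with base change. This recovers \cite[Propositions 2.8(ii) and 3.4]{Donkin}.

\bigskip

\noindent{\bf Presentations}

\medskip

Let $M$ and $\Gamma$ now be as in Theorem~\ref{main}. The image of $R\Sym(n)$ in
$\End_R(M)$ is isomorphic to $R\Sym(n)/J_R(\hat\Gamma)$. As in
\cite[Proposition 3.10]{Donkin}, it is therefore the $R$-algebra with generators
$g_\sigma$, $\sigma\in\Sym(n)$, and defining relations $g_1=1$,
$g_\sigma g_\tau=g_{\sigma\tau}$ and
$\sum_{\sigma\in\Sym(\mu^*)}\sgn(\sigma)g_\sigma=0$, for $\mu\notin\hat\Gamma$.

\end{document}
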